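\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\renewcommand{\P}{\mathbb P}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A corrected classification of planarizations]
{Maps taking lines to plane curves:\\
a short proof of a corrected classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The classification of maps taking lines to plane curves stated by
Petrushchenko and Timorin is false: it omits the map $[x^3:y^3:z^3:xyz]$.
We give a short self-contained proof that this map and its two real forms
are the only omissions.
\end{abstract}
\maketitle

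\section{Introduction}
Let $\K$ be $\R$ or $\C$, and let $U$ be a nonempty open subset of the
projective plane $\P^2$ over $\K$.
Following \cite{Ti}, we call a map $\Phi:U\to\P^3$ a \emph{planarization}
if, for each line $\la$, some plane contains $\Phi(\la\cap U)$.
Planarizations are taken to be of class $C^2$ over $\R$ and holomorphic over $\C$.
The Main Theorem of Petrushchenko and Timorin \cite{PT} asserts that every
planarization is, on some nonempty open set, trivial, co-trivial, quadratic
or dual quadratic.
\emph{This assertion is false}, so it cannot be reproved as it stands.
We prove it with the smallest possible correction.

\begin{mainthm}
Every planarization $\Phi:U\to\P^3$ has a restriction to a nonempty open set
that is trivial, co-trivial, quadratic, dual quadratic, or equivalent to one
of the maps
\begin{align*}
T:[x:y:z]&\mapsto[x^3:y^3:z^3:xyz],\\
T':[x:y:z]&\mapsto[x^3:y^3-3yz^2:3y^2z-z^3:x(y^2+z^2)].
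\end{align*}
These two maps are planarizations, and they belong to the first four types
on no nonempty open set.
They are equivalent to each other over $\C$ but not over $\R$.
\end{mainthm}

The terms have the same meaning as in \cite{PT}.
A planarization is \emph{trivial} if one plane contains its whole image.
It is \emph{co-trivial} if the planes containing the images of lines can all
be chosen through one point.
It is \emph{quadratic} if its homogeneous coordinates are quadratic forms.
The \emph{dual} of $\Phi$ is defined at those lines $\la\in\P^{2*}$ for which
the plane containing $\Phi(\la\cap U)$ is unique, and sends $\la$ to that plane.
Duals of quadratic maps are called \emph{dual quadratic}.
Two maps are \emph{equivalent} if projective changes of coordinates in the
source and in the target make them agree on a nonempty open set.

The counterexample comes from a familiar identity: the polynomial
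\begin{equation}\label{e:id}
a^3x^3+b^3y^3+c^3z^3-3abc\,xyz
\end{equation}
is divisible by $ax+by+cz$.
Thus $T$ takes the line $[a:b:c]$ into the plane $[a^3:b^3:c^3:-3abc]$,
and both $T$ and its dual are cubic.
The argument of \cite{PT} loses this map in the last paragraph of its Section~4.
There, a line $L$ in the image surface is covered three times, and it is
inferred that three different lines are mapped to $L$.
For $T$, the image surface is $y_0y_1y_2=y_3^3$, and the preimage of
$L=\{y_0=y_3=0\}$ is the single line $x=0$, which covers $L$ three times.

The map $T$ is classical.
Its components form the linear system behind Togliatti's surface \cite{To};
see \cite{BK,Va} for their dependence on lines, and \cite{MM} for $T$ as a
cyclic triple cover.
Moreover, Faran \cite{Fa} classified holomorphic planarizations, under the name
of planar maps, by the method of moving frames (see also \cite[Section 7]{Le}),
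and $T$ is equivalent to his map $(z^3,\sqrt3\,zw,w^3)$ between balls.
The priority for the complex classification is therefore his.
Our contribution is a short proof, which also covers real maps of class $C^2$.

No result of these papers is assumed below, but several ideas are borrowed.
The cubic dependence of the osculating plane on the direction, and the
resulting bound on the degree, are due to Timorin \cite{Ti}.
The use of pairwise intersecting lines, of the node on the image of a generic
line, and of the splitting of a dual cubic into lines goes back to \cite{PT}.
There are two main shortcuts.
Rationality is obtained by intersecting three osculating planes, in place of
the rational interpolation of \cite{Ti}.
In the cubic case, we show that the map exchanging the two branches of the
node is a projective symmetry of $\Phi$.
This replaces the resolution of base points, the intersection multiplicities
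and the study of the Jacobian curve in \cite{PT}.

\subsubsection*{Organization of the paper}
Section \ref{s:rat} reduces the problem to rational maps.
Section \ref{s:dual} bounds the degrees of such a map and of its dual by three.
Section \ref{s:cub} treats the case where both degrees equal three.
In Section \ref{s:nf}, we find the real normal forms and finish the proof of
the Main Theorem.

\section{Osculating planes and rationality}
\label{s:rat}
Call a planarization \emph{essential} if none of its restrictions to nonempty
open sets is trivial or co-trivial.
This section is devoted to the following statement.

\begin{thm}\label{t:rat}
An essential planarization agrees with a rational map on some nonempty open set.
\end{thm}

Shrinking $U$, we assume that $U\subset\K^2$ and that $\Phi=[F]$ for a map
$F:U\to\K^4\setminus\{0\}$ as smooth as $\Phi$.
For $p\in U$ and $v\in\K^2$, define a covector $w_p(v)$ on $\K^4$ by
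$$
\langle w_p(v),u\rangle=
\det\bigl(F(p),\,\partial_vF(p),\,\partial_v^2F(p),\,u\bigr).
$$
It is a cubic form in $v$ whose coefficients are continuous in $p$.
Let $\la$ be the line through $p$ in the direction $v$.
A three-dimensional subspace containing $F(\la\cap U)$ also contains the first
three vectors in the determinant.
Hence
\begin{equation}\label{e:w}
\langle w_p(v),F(q)\rangle=0\qquad\text{for all }q\in\la\cap U,
\end{equation}
and, if $w_p(v)\ne0$, then $w_p(v)$ defines the only plane containing
$\Phi(\la\cap U)$.

\begin{lem}\label{l:flat}
If $w_p(v)=0$ for all $p$ and $v$, then $\Phi$ is trivial on a nonempty open set.
\end{lem}

\begin{proof}
If $F$ and $\partial_vF$ are always proportional, then $\Phi$ is locally constant.
Otherwise, choose $p$ and $v_0$ such that $F(p)$ and $\partial_{v_0}F(p)$ are
independent, and put $f(t)=F(p+tv)$.
For all $v$ near $v_0$ and all small $t$, the vectors $f$, $f'$ are independent
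while $f$, $f'$, $f''$ are not.
So $f$ solves a linear equation $f''=\alpha f+\beta f'$ with continuous scalar
coefficients, and stays in the span of $f(0)$ and $f'(0)$.
The points $p+tv$ fill a set with nonempty interior, and $F$ maps this set into
the span of $F(p)$ and the two first partial derivatives of $F$ at $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rat}]
Let $M_p$ be the span of the covectors $w_p(v)$, $v\in\K^2$.
They all vanish at $F(p)$, so $\dim M_p\le3$.
The maximum $r$ of $\dim M_p$ is attained on an open set $V$, and $r>0$ by
Lemma \ref{l:flat}.
For each $p\in V$, we have $w_p(v)\ne0$ for a dense set of vectors $v$.

Suppose that $r=1$, and fix $p\in V$.
By \eqref{e:w}, a generator of $M_p$ vanishes at $F(q)$ whenever
$w_p(q-p)\ne0$, hence for all $q\in U$.
Then $\Phi$ is trivial, a contradiction.

Suppose that $r=2$.
For $p\in V$, the equations $M_p$ define a line $L_p\subset\P^3$, which passes
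through $\Phi(p)$ and depends continuously on $p$.
For a dense set of pairs $(p,q)\in V\times V$, both $w_p(q-p)$ and $w_q(q-p)$
are nonzero.
They then define the same plane, and this plane contains $L_p$ and $L_q$.
By continuity, any two of the lines $L_p$ meet.
Pairwise intersecting lines in $\P^3$ are coplanar or concurrent.
In the first case, $\Phi|_V$ is trivial.
In the second case, let $[b]$ be the common point.
For $p$, $p+sv$, $p+tv\in V$, we have
$$
\det\bigl(F(p),\,F(p+sv),\,F(p+tv),\,b\bigr)=0.
$$
Indeed, if $w_p(v)\ne0$, then all four vectors lie in its kernel, and the other
$v$ are limits of these.
Thus the image of each line lies in a plane through $[b]$, and $\Phi|_V$ is
co-trivial.
Both cases are excluded.

Therefore $r=3$.
Choose $q_0\in V$ and $v_1,v_2,v_3$ such that the covectors $w_{q_0}(v_i)$ are
independent.
Fix a small $\eps>0$ and put $p_i=q_0-\eps v_i$.
The three covectors $w_{p_i}(q-p_i)$ are polynomial in $q$.
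They are independent at $q=q_0$, where they equal $\eps^3w_{p_i}(v_i)$, and so
they are independent for $q$ near $q_0$.
By \eqref{e:w}, the three planes that they define intersect at $\Phi(q)$.
Cramer's rule now expresses $\Phi(q)$ rationally in $q$.
\end{proof}

\section{Dual pairs}
\label{s:dual}
From now on, we use the same letter for a point or a line and for its vector of
homogeneous coordinates, so that $p\in\la$ means $\la\cdot p=0$.
Call a quadruple of ternary forms of one degree \emph{reduced} if the forms are
linearly independent and have no common factor.
Such a quadruple has degree at least two.
It has finitely many common zeros in the complex projective plane, called its
\emph{base points}.
Reduced quadruples $F(p)$ and $G(\la)$ form a \emph{dual pair} if the polynomial
$$
B(p,\la)=\sum_{i=0}^3F_i(p)\,G_i(\la)
$$
vanishes whenever $p\in\la$.
This notion is symmetric in $F$ and $G$, and a real dual pair is also a complex one.
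The base points of $G$ are lines in $\P^2$; we call them the \emph{base lines}.

\begin{prop}\label{p:pair}
If $\Phi$ is essential, then there is a dual pair $(F,G)$ such that $\Phi=[F]$
on a nonempty open set.
\end{prop}

\begin{proof}
By Theorem \ref{t:rat}, we have $\Phi=[F]$ on an open set $V$, where the forms
$F_i$ have no common factor and no common zero in $V$.
They are independent since $\Phi|_V$ is not trivial.
Compute $w$ from the polynomial lift $F(1,s,t)$.
By Lemma \ref{l:flat}, we can place the origin of the $(s,t)$-plane at a point
$p\in V$ with $w_p\not\equiv0$.
Then $w_{(0,b)}(1,a)$ is a nonzero polynomial covector in $(a,b)$, that is, in
the line $t=as+b$.
By \eqref{e:w}, it vanishes at $F(1,s,as+b)$ for small $s$ and $b$, hence identically.
Homogenize it and cancel the common factor of its components.
We obtain a quadruple $G$ such that $B(p,\la)=0$ for generic, and so for all,
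pairs $p\in\la$.
If the $G_i$ were dependent, then all planes $G(\la)$ would share a point, and
$\Phi$ would be co-trivial on the complement in $V$ of the base lines.
\end{proof}

\begin{prop}\label{p:deg}
Let $(F,G)$ be a dual pair.
Then the image of a generic line $\la$ under $[F]$ spans the plane $G(\la)$,
and $\deg G\le3$.
The same holds with $F$ and $G$ interchanged.
\end{prop}

\begin{proof}
Away from the base points and the base lines, $[F]$ is a planarization.
It is trivial on no nonempty open set, since the $F_i$ are independent.
By Lemma \ref{l:flat}, the polynomial $w_p(v)$ is not identically zero, which
gives the first claim.

Choose a point $p$ that lies on no base line and satisfies $w_p\not\equiv0$.
The line $\la(v)$ through $p$ in the direction $v$ depends linearly on $v$.
The components of $G(\la(v))$ are binary forms of degree $\deg G$ with no common
complex zero on the projective line.
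The cubic $w_p(v)$ is proportional to $G(\la(v))$ for every $v$, so it is the
product of $G(\la(v))$ and a nonzero polynomial.
Hence $\deg G\le3$.
\end{proof}

\section{Cubic planarizations}
\label{s:cub}
The ground field in this section is $\C$.

\begin{thm}\label{t:cub}
Let $(F,G)$ be a dual pair with $\deg F=\deg G=3$.
Then, in suitable coordinates, the forms $F_i$ span the space
$\langle x^3,y^3,z^3,xyz\rangle$.
\end{thm}

Let $X\subset\P^2$ be the complement of the base points of $F$, and let
$\Phi=[F]:X\to\P^3$.
The proof rests on three lemmas.

\subsection{Fibers and double points}

\begin{lem}\label{l:fib}
Each fiber of $\Phi$ has at most three points.
If the fiber through $p$ has more than one point, then $B(p,\cdot)$ is a product
of three linear forms.
\end{lem}

\begin{proof}
The cubic form $B(p,\cdot)$ is nonzero since the $G_i$ are independent.
Up to a scalar, it depends only on $\Phi(p)$.
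It is therefore divisible by the linear form $\la\mapsto\la\cdot q$ for every
$q$ in the fiber through $p$.
\end{proof}

\begin{lem}\label{l:node}
There are a nonempty open set $O\subset X$ and an open holomorphic embedding
$\si:O\to X$ without fixed points such that $\Phi\circ\si=\Phi$, and the map
sending $p$ to the line through $p$ and $\si(p)$ is an open map $O\to\P^{2*}$.
\end{lem}

\begin{proof}
By Lemma \ref{l:fib}, the map $\Phi$ is constant on no curve.
So $d\Phi$ has rank two outside an algebraic set of dimension at most one, and
vanishes at finitely many points only.
The lines tangent somewhere to the kernel of $d\Phi$ thus form a family of
dimension at most one.
Consequently, a generic line $\la$ lies in $X$ and is immersed by $\Phi$ into
the plane $G(\la)$.
This immersion is given by cubic forms without common zeros.
If it were injective, its image would be a smooth plane cubic isomorphic to
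$\P^1$, whereas a smooth plane cubic has genus one.
Hence a generic line contains two different points with the same image.

In other words, the variety
$$
D=\{(p,q)\in X\times X:\ p\ne q,\ \Phi(p)=\Phi(q)\}
$$
has an irreducible component $D_0$ such that the map $D_0\to\P^{2*}$ sending
$(p,q)$ to the line $pq$ is dominant.
Both projections $D_0\to X$ have finite fibers.
So $D_0$ is a surface, and all three maps are local biholomorphisms at its
generic point.
Near such a point, $D_0$ is the graph of the required map $\si$.
\end{proof}

The last lemma is a local form of the classical M\"obius--von Staudt theorem.
We include its proof.

\begin{lem}\label{l:mob}
Let $O\subset\P^2$ be a connected open set, and let $\si:O\to\P^2$ be an open
holomorphic embedding that takes each set $\la\cap O$ into a line.
Then $\si$ is the restriction of a projective transformation.
\end{lem}

\begin{proof}
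Pick two points of $O$, and choose an affine chart in which they are the points
at infinity of the coordinate axes.
Do the same with their images in the target.
Near a point where both charts apply, $\si$ takes the form
$(s,t)\mapsto(f(s),g(t))$ with $f'g'\ne0$.
The image of a line of slope $k$ has zero curvature, so $k^2f'g''-kf''g'=0$ for all $k$.
Hence $f''=g''=0$, and $\si$ is affine in these charts.
The claim follows by analytic continuation.
\end{proof}

\subsection{Proof of Theorem \ref{t:cub}}
By Lemmas \ref{l:fib} and \ref{l:node}, the form $B(p,\cdot)$ is a product of
three linear forms for all $p$ in a nonempty open set.
Such products form a closed algebraic subset of the space of cubic forms, so
this holds for all $p$.
Our hypotheses are symmetric in $F$ and $G$.
Therefore $B(\cdot,\la)$ is also a product of three linear forms, for every $\la$.

Take $\si$ from Lemma \ref{l:node}, and shrink $O$ to a ball that meets no base line.
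Let $\la$ be a line meeting $O$.
The form $B(\cdot,\la)$ is nonzero, since $G(\la)\ne0$ and the $F_i$ are independent.
It vanishes on $\la\cap O$, and hence on $\si(\la\cap O)$, because $\Phi\circ\si=\Phi$.
Thus $\si$ maps the disk $\la\cap O$ into a union of three lines and, being
holomorphic, into one of them.
By Lemma \ref{l:mob}, the map $\si$ extends to a projective transformation.
Let $A$ be its matrix.

The reduced quadruples $F\circ A$ and $F$ define the same map, so
$F\circ A=cF$ for a constant $c\ne0$.
By Lemma \ref{l:fib}, each $\si$-orbit in $X$ has at most three points.
Then $X$ is covered by the fixed point sets of $\si^2$ and $\si^3$, and one of
these two maps is the identity.
In particular, $A$ is diagonalizable.
If two of its eigenvalues were equal, then all lines joining $p$ to $\si(p)$
would pass through one point, given by the third eigenvector.
This is contrary to Lemma \ref{l:node}.
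So the eigenvalues are distinct, $\si$ has order three, and we may take
$$
A=\operatorname{diag}(1,\omega,\omega^2),\qquad\omega=e^{2\pi i/3}.
$$
The eigenspaces of $A$ acting on cubic forms are
$$
\langle x^3,y^3,z^3,xyz\rangle,\qquad
\langle x^2y,y^2z,z^2x\rangle,\qquad
\langle x^2z,y^2x,z^2y\rangle.
$$
The four independent forms $F_i$ lie in one eigenspace, so they span the first one.
\qed

\section{Normal forms of the exceptional maps}
\label{s:nf}
The ground field is again $\R$ or $\C$.

\begin{prop}\label{p:nf}
If $(F,G)$ is a dual pair with $\deg F=\deg G=3$, then $[F]$ is equivalent to
$T$ or to $T'$.
The maps $T$ and $T'$ are equivalent over $\C$ but not over $\R$.
\end{prop}

\begin{proof}
By Theorem \ref{t:cub}, the complex span of the $F_i$ is
$W=\langle\ell_1^3,\ell_2^3,\ell_3^3,\ell_1\ell_2\ell_3\rangle$ for some
independent complex linear forms $\ell_j$.
Over $\C$, this gives $T$.
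The monomials $\ell_j^2\ell_k$ with $j\ne k$ do not occur in $W$, so the only
cubes in $W$ are the multiples of the $\ell_j^3$.
If $F$ is real, it follows that complex conjugation permutes the three lines $\ell_j=0$.
After renumbering and rescaling, $(\ell_1,\ell_2,\ell_3)$ is either $(x,y,z)$ or
$(x,y+iz,y-iz)$ in some real coordinates.
The components of $T$, respectively of $T'$, then form a real basis of $W$.
The two cases differ over $\R$ by the number of real lines among the $\ell_j=0$.
\end{proof}

\begin{prop}\label{p:ex}
The maps $T$ and $T'$ are planarizations.
No restriction of either map to a nonempty open set $V$ is trivial, co-trivial,
quadratic or dual quadratic.
\end{prop}

\begin{proof}
Let $F$ be the quadruple defining $T$ or $T'$.
For $\la=(a,b,c)$, put, respectively,
\begin{align*}
G&=(a^3,\ b^3,\ c^3,\ -3abc),\\
G&=(4a^3,\ b^3-3bc^2,\ 3b^2c-c^3,\ -3a(b^2+c^2)).
\end{align*}
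In the first case, $B$ is the polynomial \eqref{e:id}.
In the second case, $B/4$ is obtained from \eqref{e:id} by substituting
$y\pm iz$ for $y$, $z$ and $(b\mp ic)/2$ for $b$, $c$, which preserves $ax+by+cz$.
So $(F,G)$ is a dual pair without base points or base lines, and $[F]$ is a
planarization of the whole plane.

By Proposition \ref{p:deg}, for a generic line $\la$ meeting $V$, the only plane
containing the image of $\la\cap V$ is $G(\la)$.
Since the $F_i$ are independent, $[F]|_V$ is not trivial.
Since the $G_i$ are independent, it is not co-trivial.
Cubic forms without a common factor do not define a quadratic map on any
nonempty open set, so $[F]|_V$ is not quadratic.
Finally, suppose that $[F]|_V$ is dual to a quadratic map $Q$.
Then the plane $Q(\la)$ contains the image of $\la\cap V$ for a nonempty open
set of lines $\la$.
This gives $Q=[G]$ on a nonempty open set, which is impossible for the same reason.
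\end{proof}

\begin{proof}[Proof of the Main Theorem]
If $\Phi$ is not essential, there is nothing to prove.
Otherwise, by Propositions \ref{p:pair} and \ref{p:deg}, we have $\Phi=[F]$ on a
nonempty open set, where $(F,G)$ is a dual pair and each of the two degrees is
two or three.
If $\deg F=2$, then $\Phi$ is quadratic on this set.
If $\deg G=2$, then $\Phi$ is dual quadratic on a smaller open set, since $[F]$
is the dual of $[G]$ at generic points by Proposition \ref{p:deg}.
If both degrees are three, then $\Phi$ is equivalent to $T$ or $T'$ by
Proposition \ref{p:nf}.
The statements about $T$ and $T'$ themselves are contained in Propositions
\ref{p:nf} and \ref{p:ex}.
\end{proof}

Accordingly, $T$ and $T'$ must be added to the list of real normal forms in
\cite[Theorem 6.1]{PT}.
We have not re-examined the entries already on that list.

\end{document}
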